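\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\n{\mathbf{n}}
\newcommand\ba{\mathbf{a}}
\newcommand\m{\mathbf{m}}
\newcommand\bR{\mathbf{R}}
\newcommand\bS{\mathbf{S}}
\newcommand\bX{\mathbf{X}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\bI{\mathbf{I}}
\newcommand\bD{\mathbf{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Infinitely many cluster primes]{The infinitude of cluster primes, assuming a uniform prime tuples conjecture and the generalized Riemann hypothesis}
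\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N05, 11P32, 11N36}

\begin{abstract}
Erd\H{o}s asked whether there are infinitely many cluster primes, that is, primes $p$ such that every even number from $2$ to $p-3$ is a difference of two primes not exceeding $p$. Assuming a uniform Hardy--Littlewood conjecture and the generalized Riemann hypothesis, we prove that there are, and that their number up to $x$ is $x\exp(-(\log\log x)^{3+o(1)})$. The second hypothesis is used, together with a finite computation from the literature, to rule out a congruence obstruction. We also deduce from the first hypothesis that the exponent $2$ in Erd\H{o}s's additive complement to the primes, of size $O(\log^2 N)$, cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

An odd prime\footnote{The letters $p$ and $q$ are reserved for primes, and $\cP$ is the set of all primes.} $p$ is a \emph{cluster prime} if every even number $N$ with $2\le N\le p-3$ is the difference of two primes that are at most $p$. We study the following question of Erd\H{o}s \cite[C1]{guy} (see also \cite{bes} and \cite[Problem 17]{bloom}).

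\begin{question}\label{q-main}
Are there infinitely many cluster primes?
\end{question}

All odd primes below $97$ are cluster primes, but such primes eventually become rare. Let $\pi_C(x)$ count those up to $x$. Blecksmith, Erd\H{o}s and Selfridge \cite{bes} proved that $\pi_C(x)\ll_A x/\log^A x$ for every $A$, and Elsholtz \cite{elsholtz} improved this to
$$\pi_C(x)\ll x\exp\left(-\tfrac1{60}(\log\log x)^2\right).$$
A positive answer to Question \ref{q-main} would imply that every even number is a difference of two primes. On taking $N=p-9$, it would also give infinitely many prime gaps of length at most $6$. It is therefore reasonable to look for a conditional answer. We are not aware of an earlier one.

Say that a set $H$ of non-negative integers \emph{covers} $t$ if $t-h$ is prime for some $h\in H$, and put
$$H_n\coloneqq\{h\ge0: n-h\in\cP\}.$$
Writing $N=n-t$, we see that an odd prime $n$ is a cluster prime exactly when $H_n$ covers every odd $t$ with $3\le t\le n-2$. No fixed prime tuple can guarantee this, so the Hardy--Littlewood conjecture \cite{hl} will be needed with some uniformity. For a finite set $\cH$ of non-negative integers, let
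$$E(y;\cH)\coloneqq\sum_{n\le y}\prod_{h\in\cH}1_{\cP}(n+h)-\mathfrak S(\cH)\int_2^y\frac{du}{\prod_{h\in\cH}\log(u+h)},$$
where
$$\mathfrak S(\cH)\coloneqq\prod_p\left(1-\frac{|\cH\bmod p|}{p}\right)\left(1-\frac1p\right)^{-|\cH|}.$$
A set of integers, finite or not, is \emph{admissible} if it misses a residue class modulo every prime.

\begin{conjecture}[Uniform Hardy--Littlewood conjecture]\label{hlc}\leavevmode
\begin{itemize}
\item[(i)] For every $0<c<1$ there is $\eps>0$ such that $E(y;\cH)\ll_c x^{1-\eps}$ whenever $2\le y\le x$, $\cH\subset[0,x]$ and $|\cH|\le\log^c x$.
\item[(ii)] For every $A\ge1$ there is $\eps>0$ such that $E(y;\cH)\ll_A y^{1-\eps}$ whenever $y\ge2$, $\cH\subset[0,y^A]$ and $|\cH|\le2$.
\end{itemize}
\end{conjecture}

Part (i) combines two ranges from the literature. The range of shifts is that of Montgomery and Soundararajan \cite{ms}, who assume a square root error term for tuples of bounded size. The range of $|\cH|$ is the one in which Banks, Ford and Tao \cite[Theorem 1.3]{bft} obtain a power saving, for smaller shifts, in their random model of the primes. Both ranges are wider than in Kuperberg's formulation \cite[Conjecture 1.3]{kuperberg}. Part (ii) is the prime number theorem and the prime pair conjecture, with a power saving, in intervals whose length is a fixed power of the primes involved.

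We write GRH for the Riemann hypothesis for all Dirichlet $L$-functions. The following theorem answers Question \ref{q-main} under these hypotheses.

\begin{theorem}\label{t-main}
Assume Conjecture \ref{hlc} and GRH. Then there are infinitely many cluster primes. More precisely,
\begin{equation}\label{lower}
\pi_C(x)\ge x\exp\left(-\Big(\frac1{6C_2}+o(1)\Big)(\log\log x)^3\right),
\end{equation}
where $C_2\coloneqq\prod_{p>2}(1-(p-1)^{-2})=0.6601\ldots$ is the twin prime constant.
\end{theorem}

GRH enters through a local problem. Suppose that there are infinitely many cluster primes, and pass to a subsequence that is eventually constant modulo each prime $p$, say congruent to $a_p$. The non-negative integers avoiding every class $a_p\bmod p$ then form an admissible set that covers \emph{all} odd $t\ge3$. An asymptotic statement such as Conjecture \ref{hlc} does not obviously supply such a set, because the obstruction could come from a bounded range of $t$.

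\begin{theorem}\label{t-local}
Assume GRH. There is an admissible set $\cA$ of non-negative even integers such that every odd $t\ge3$ has $\gg t/\log^7t$ representations (in particular, at least one) as a prime plus an element of $\cA$.
\end{theorem}

The proof, and hence that of Theorem \ref{t-main}, uses one computation, which we have not repeated. Sun conjectured that every odd $t>3$ is a prime plus $j(j+1)$ for some $j\ge1$, and McNeil verified this up to $10^{12}$; see \cite[Conjecture 1.2]{sun} and the sentence following it. Thus
\begin{equation}\label{mcneil}
\{j(j+1):j\ge0\}\ \text{ covers every odd $t$ with }3\le t\le10^{12}.
\end{equation}
With neither GRH nor \eqref{mcneil}, we still get Theorem \ref{t-main} if $p-3$ is replaced in the definition by $p-t_0$, for an absolute constant $t_0$; see Remark \ref{r-nogrh}.

The exponent $3$ in \eqref{lower} is tied to another problem of Erd\H{o}s \cite[Problem 32]{bloom}. He constructed in \cite{erdos} a set with $O(\log^2N)$ elements up to $N$ that covers all large integers, and asked how thin such an \emph{additive complement} to the primes can be. Ruzsa \cite{ruzsa} showed that at least $(1.781\ldots+o(1))\log N$ elements are needed, and Radomskii \cite{radomskii} has recently ruled out $O(\log N)$ unconditionally. We show that the correct exponent is $2$, conditionally.

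\begin{theorem}\label{t-upper}
Assume Conjecture \ref{hlc}(i).
\begin{itemize}
\item[(a)] If $0<c<1$ and $N$ is large in terms of $c$, then every subset of $[0,N]$ that covers all odd $t\in[N/2,N]$ has more than $\log^{1+c}N$ elements.
\item[(b)] One has $\pi_C(x)\le x\exp(-(\log\log x)^{3-o(1)})$.
\end{itemize}
\end{theorem}

To prove Theorem \ref{t-main} we divide the values of $t$ into three ranges. Those up to about $\log x$ are covered by forcing $H_n$ to contain a prescribed admissible set $H$ of size $O((\log\log x)^2)$, built from Theorem \ref{t-local} and a variant of the random construction in \cite{erdos}. This is a rare event, and it accounts for the density in \eqref{lower}. We next show that, \emph{conditionally} on this event, all $t$ up to $\exp((\log\log x)^4)$ are very likely to be covered. The remaining $t$ fail so seldom that no conditioning is needed, and a moment estimate disposes of them.

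The last two steps are carried out in a version of the random sieve model of \cite{bft}. The method of passing from the primes to this model through Bonferroni inequalities, and then analysing the model one prime at a time, is taken from \cite{bft} and from Tao \cite{tao}. We set it up in Section \ref{s-model}, where we also show that congruence conditions can be carried along without further hypotheses. Theorems \ref{t-local}, \ref{t-main} and \ref{t-upper} are proved in Sections \ref{s-local}, \ref{s-main} and \ref{s-upper}.

The symbols $O$, $\ll$, $\asymp$ and $o$ have their usual meanings. Implied constants, and constants denoted by $C$, may depend on parameters that have been fixed. Random objects are printed in bold. We use Mertens' theorems, the Bombieri--Vinogradov theorem and the fundamental lemma of sieve theory in their standard forms \cite{fi}. We also use the following consequence of the Bombieri--Vinogradov theorem and the linear sieve: for large $t$, and uniformly in the classes $b_p$,
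\begin{equation}\label{linear}
\#\{t/2<q\le t:\ q\not\equiv b_p\bmod p\text{ for all }2<p\le t^{1/10}\}\gg\frac t{\log^2t}.
\end{equation}

\section{Comparison with a random sifted set}\label{s-model}

Let $x$ be a large integer, and write
$$L\coloneqq\log x,\quad \ell\coloneqq\log\log x,\quad z\coloneqq x^{1/10},\quad \Pi\coloneqq\prod_{p\le z}p,\quad V\coloneqq\prod_{p\le z}\Big(1-\frac1p\Big).$$
Let $J$ be the set of integers in $[-x,x-x/L^3]$, and for $h\in J$ put $\theta_h\coloneqq1/(V\log(x-h))$. By Mertens' theorem $\theta_h=0.178\ldots+o(1)$, so $1/6\le\theta_h\le1/5$. Let $\ba$ be uniform modulo $\Pi$, and let $\boldsymbol\xi_h\in\{0,1\}$ have mean $\theta_h$, all of these variables being independent. Given $y$, let $\n$ be a uniformly random integer in the \emph{window} $(x,x+y]$. We compare the sets
$$\bR\coloneqq\{h\in J:\n-h\in\cP\},\qquad \bS\coloneqq\{h\in J:(\ba-h,\Pi)=1,\ \boldsymbol\xi_h=1\}.$$
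With $c_d$ denoting the Ramanujan sum, one has
\begin{equation}\label{raman}
V^{-1}1_{(a,\Pi)=1}=\prod_{p\le z}\Big(1-\frac{c_p(a)}{p-1}\Big)=\sum_{d\mid\Pi}\frac{\mu(d)}{\varphi(d)}c_d(a).
\end{equation}

\begin{lemma}[Transference]\label{transfer}
Let $y=\lfloor x^\delta\rfloor$. In each of the two cases below, there is a fixed $\eta>0$ such that
\begin{equation}\label{trans}
\P(S\subset\bR,\ \n\equiv b\bmod d)=\P(S\subset\bS,\ \ba\equiv b\bmod d)+O(x^{-\eta})
\end{equation}
for all $S\subset J$ of the stated size, all squarefree $d\le z$ and all $b$.
\begin{itemize}
\item[(a)] Conjecture \ref{hlc}(i) holds, $0<c<1$ is fixed, $\delta=\delta(c)\in(0,1)$ is suitably chosen, and $|S|\le L^c$.
\item[(b)] Conjecture \ref{hlc}(ii) holds, $\delta\in(0,1)$ is any fixed number, and $|S|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first take $d=1$, and allow $k\coloneqq|S|$ to be larger by one than stated. Put $\cH\coloneqq x-S\subset[x/L^3,2x]$. Then $E(y;\cH)/y$ is bounded by a negative power of $x$. In case (b) this is immediate. In case (a) we use part (i) of the conjecture with $2x$ and $(1+c)/2$ in place of $x$ and $c$, and take $\delta=1-\eps/2$, where we may assume $\eps<1$. Next,
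$$\frac1y\int_2^y\frac{du}{\prod_{h\in S}\log(u+x-h)}=\Big(1+O\Big(\frac1y+\frac{kyL^3}{x}\Big)\Big)\prod_{h\in S}\frac1{\log(x-h)},$$
while
\begin{equation}\label{modelprob}
\P(S\subset\bS)=\prod_{p\le z}\Big(1-\frac{|S\bmod p|}p\Big)\Big(1-\frac1p\Big)^{-k}\prod_{h\in S}\frac1{\log(x-h)}.
\end{equation}
The factor of $\mathfrak S(\cH)$ at $p>z$ is $1+O(k/z)$ for the $O(k^2)$ primes that divide a non-zero difference of elements of $S$, and is $1+O(k^2/p^2)$ otherwise. These factors therefore multiply to $1+O(k^3/z)$. As \eqref{modelprob} is at most $1$, we obtain \eqref{trans} for $d=1$, with some exponent $0<\eta_0<\min(\delta,1/2)$.

To treat general $d$, we detect coprimality to $d$ by counting nearby primes. Assume $0\le b<d$, and put $M\coloneqq\lfloor x^{1/2}\rfloor$, $B\coloneqq\{b+jd:0\le j<M\}$ and $\varrho\coloneqq d/\varphi(d)$. Define
$$\bI\coloneqq\varrho1_{(\n-b,d)=1},\qquad \bZ\coloneqq\frac1M\sum_{h\in B}\log(x-h)1_{h\in\bR},$$
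and define $\bI',\bZ'$ in the same way from $\ba,\bS$. If $\bI=0$ then $\bZ=0$. Hence
\begin{equation}\label{zi}
\E(\bZ-\bI)^2=\E\bZ^2-2\varrho\,\E\bZ+\E\bI^2,
\end{equation}
and likewise in the model. There we have $\E\bZ'=1$ and $\E(\bI')^2=\varrho$. Separating the diagonal and using \eqref{raman} and Parseval's identity, we also have
$$\E(\bZ')^2\le\frac LM+\sum_{r\mid\Pi}\frac1{\varphi(r)^2}\sum_{\substack{u\bmod r\\(u,r)=1}}\Big|\frac1M\sum_{0\le j<M}e^{2\pi iujd/r}\Big|^2.$$
The terms with $r\mid d$ contribute $\sum_{r\mid d}1/\varphi(r)=\varrho$. If $r\nmid d$, put $r'\coloneqq r/(r,d)>1$. The sum over $u$ is then at most
$$\frac r{r'}\sum_{v=1}^{r'-1}\min\Big(1,\frac1{M\|v/r'\|}\Big)^2\ll\frac rM,$$
where $\|\cdot\|$ is the distance to the nearest integer. Since $\sum_{r\mid\Pi}r/\varphi(r)^2\ll L$, it follows that $\E(\bZ'-\bI')^2\ll L/M$.

By the case already proved, and the estimate $\E\bI^2=\varrho+O(\varrho^2\tau(d)/y)$, the right side of \eqref{zi} is within $x^{-\eta_0+o(1)}$ of its counterpart in the model. Thus $\E|\bZ-\bI|$ and $\E|\bZ'-\bI'|$ are both $O(x^{-\eta_0/3})$. The case $d=1$, applied to the sets $S\cup\{h\}$, also gives
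$$\E1_{S\subset\bR}\bZ=\E1_{S\subset\bS}\bZ'+O(Lx^{-\eta_0}).$$
Therefore
$$\P(S\subset\bR,\ (\n-b,d)=1)=\P(S\subset\bS,\ (\ba-b,d)=1)+O(x^{-\eta_0/3}).$$
We apply this to each divisor of $d$ and use the identity $1_{d\mid a}=\sum_{r\mid d}\mu(r)1_{(a,r)=1}$. This proves \eqref{trans} with $\eta=\eta_0/4$.
\end{proof}

\begin{lemma}[Crude bounds]\label{crude}
Let $S\subset J$ have $k\le L$ elements. Then $\P(S\subset\bS)\le(C\ell/L)^k$. If $S$ is admissible and its elements are non-negative, then $\P(S\subset\bS)\ge(CL)^{-k}$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Only $O(k^2L)$ primes have $|S\bmod p|<k$, so
$$\P(S\subset\bS)\le\prod_{L^4<p\le z}\Big(1-\frac{|S\bmod p|}p\Big)\le e^{O(k^3/L^3)}\prod_{L^4<p\le z}\Big(1-\frac1p\Big)^k.$$
This gives the upper bound. If $S$ is admissible, the factor at $p$ in \eqref{modelprob} is at least $1/p$ for $p\le2k$, and at least $\exp(-k^2/p^2)$ for $p>2k$. This gives the lower bound.
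\end{proof}

Lemma \ref{transfer} applies to polynomial statistics. To reach other events we use the following standard inequality; compare \cite[Lemma 3.1]{tao}.

\begin{lemma}[Bonferroni inequality]\label{bonf}
Let $0\le s\le1$ and let $X,r\ge0$ be integers. Then, with $0^0=1$,
$$0\le(-1)^r\Big(\sum_{j=0}^r(-s)^j\binom Xj-(1-s)^X\Big)\le s^{r+1}\binom X{r+1}.$$
\end{lemma}

\begin{proof}
Apply Taylor's theorem with Lagrange's remainder to $s\mapsto(1-s)^X$.
\end{proof}

The last tool says that a random sieve is unlikely to remove nearly everything, even if each residue class is drawn from a restricted list.

\begin{lemma}[Survival under random sifting]\label{sift}
Let $\nu$ be a finite measure on $\Z$, and let $p_1,\dots,p_k$ be primes such that every class modulo $p_i$ has measure at most $\beta_i$. Independently for each $i$, delete one class modulo $p_i$, drawn uniformly from a given list of $n_i$ distinct classes. Let $\m$ be the measure of what remains. Suppose that $\kappa>0$, that $\gamma\ge(e^\kappa-1)/\kappa$, and that $s_0,\dots,s_k>0$ satisfy
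$$s_{i-1}=\Big(1-\frac\gamma{n_i}\Big)s_i,\qquad s_i\beta_i\le\kappa\qquad(1\le i\le k).$$
Then $\E e^{-s_k\m}\le e^{-s_0\nu(\Z)}$.
\end{lemma}

\begin{proof}
Let $\m_i$ be the measure left after $i$ deletions, and condition on the first $i-1$ of them. The loss $\m_{i-1}-\m_i$ lies in $[0,\beta_i]$ and has mean at most $\m_{i-1}/n_i$. Since $e^u\le1+\gamma u$ for $0\le u\le\kappa$, the conditional mean of $e^{-s_i\m_i}$ is at most
$$e^{-s_i\m_{i-1}}\Big(1+\frac{\gamma s_i\m_{i-1}}{n_i}\Big)\le e^{-s_{i-1}\m_{i-1}}.$$
Now iterate.
\end{proof}

When applying this lemma we index $\beta_i$, $n_i$ and $s_i$, for $i\ge1$, by the prime $p_i$ itself.

\section{Absence of local obstructions}\label{s-local}

In this section we assume GRH and prove Theorem \ref{t-local}. The numbers $j(j+1)$ miss about half of the classes modulo each odd prime. We can therefore keep all of them up to $10^{12}$ and still choose the missing classes at random. Every $t>10^{12}$ must then be handled, so the estimates have to be explicit.

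For $t>10^{12}$ write $\lambda\coloneqq\log t$. Let $g(u)\coloneqq u\log(1/u)$ for $0<u\le1$, and $g(u)\coloneqq0$ for $u>1$. Let $\varpi$ be the measure that gives mass $\frac4tg(q/t)\log q$ to each prime $q\in(\sqrt t,t]$. As $g\le1/e$, each mass is at most $1.5\lambda/t$.

\begin{lemma}\label{explicit}
If $\chi$ is a primitive character modulo $d\ge1$, then
$$\Big|\int\chi\,d\varpi-1_{d=1}\Big|\le\frac{1.4\log d+4}{\sqrt t}.$$
\end{lemma}

\begin{proof}
The Mellin transform of $g$ is $(s+1)^{-2}$. We apply Mellin inversion on the line $\operatorname{Re}s=2$, and insert the partial fraction expansion of $\frac{L'}L(s,\chi)-\frac{L'}L(2,\chi)$ from \cite[Chapter 12]{davenport}. This gives
$$\sum_n\Lambda(n)\chi(n)g(n/t)=-\frac{L'}L(2,\chi)\frac\lambda t+1_{d=1}K(1)-\sum_\rho K(\rho),$$
where $\rho$ runs over all zeros of $L(s,\chi)$, including the trivial ones, and
\begin{align*}
K(\rho)&\coloneqq\frac1{2\pi i}\int_{(2)}\Big(\frac1{s-\rho}-\frac1{2-\rho}\Big)\frac{t^s\,ds}{(s+1)^2}\\
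&=\frac{t^\rho-t^{-1}}{(\rho+1)^2}-\frac{3\lambda}{t(\rho+1)(2-\rho)}.
\end{align*}
At $\rho=-1$ the value is $(\lambda^2/2-\lambda/3)/t$.

The trivial zeros are distinct non-positive integers, and $|K(0)|\le1$. Since $t>10^{12}$, these zeros, the term containing $\frac{L'}L(2,\chi)$, and the difference $K(1)-t/4$ contribute at most $2$ in total. A non-trivial zero has $|\rho+1|=|2-\rho|$ by GRH, so $|K(\rho)|\le(\sqrt t+1)|\rho+1|^{-2}$. Summing over these zeros, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$, we have
\begin{align*}
\sum_\rho\frac{3/2}{|\rho+1|^2}&=\sum_\rho\operatorname{Re}\frac1{2-\rho}\\
&=\frac12\log\frac d\pi+\frac12\frac{\Gamma'}\Gamma\Big(1+\frac{\mathfrak a}2\Big)+\operatorname{Re}\frac{L'}L(2,\chi)+\frac321_{d=1}.
\end{align*}
For $d=1$ this equals $0.069\ldots$. For $d>1$ it is at most $\frac12\log d+0.02$, because $\frac{\Gamma'}\Gamma(3/2)<0.04$ and $|\frac{L'}L(2,\chi)|\le-\frac{\zeta'}\zeta(2)<0.57$. Hence $\sum_\rho|\rho+1|^{-2}\le\frac13\log d+0.05$.

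It remains to remove the powers $q^j$, $j\ge1$, of the primes $q\le\sqrt t$. The function $g(e^{-v})=ve^{-v}$ is unimodal on $v\ge0$, with maximum $1/e$ and integral $1$. So $\sum_jg(q^j/t)\le1/e+1/\log q$, and these powers contribute at most $\sum_{q\le\sqrt t}(1+e^{-1}\log q)\le0.85\sqrt t$. Here we used $\prod_{q\le u}q\le4^u$ and $\pi(u)\le u/3+2$. The total error, after multiplying by $4/t$, is at most
$$\frac4t\Big((\sqrt t+1)\big(\tfrac13\log d+0.05\big)+2+0.85\sqrt t\Big)\le\frac{1.4\log d+4}{\sqrt t}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-local}]
Put $\ba_2\coloneqq1$. Independently for each odd prime $p$, draw $\ba_p$ uniformly from the following list of $(p-1)/2$ classes:
\begin{itemize}
\item if $p\le10^{12}$, the classes $a$ for which $4a+1$ is a quadratic non-residue;
\item if $p>10^{12}$, the classes $1,3,\dots,p-2$.
\end{itemize}
Let $\mathbf A$ be the set of $h\ge0$ with $h\not\equiv\ba_p\bmod p$ for all $p$. It is admissible. A prime $p>10^{12}$ deletes no even number in $[0,p)$, and $4j(j+1)+1$ is a square. So $\mathbf A$ contains every $j(j+1)\le10^{12}$, and by \eqref{mcneil} it covers the odd $t\in[3,10^{12}]$.

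Fix an odd $t>10^{12}$. An odd prime $q\le t$ has $t-q\in\mathbf A$ as soon as $q\not\equiv t-\ba_p\bmod p$ for all odd $p\le t$. We will choose parameters $u<v\le\sqrt t$ with $v\ge e^6$. We condition on the $\ba_p$ with $p\le v$, and use randomness only for $p>v$.

Let $W$ be the product of the odd primes up to $u$, let $\omega$ be their number, and put $U\coloneqq\prod_{p\mid W}\frac{p-1}{p-2}$. For $p\mid W$, let $b_p$ be the class $t-\ba_p$ if this is non-zero modulo $p$, and $1$ otherwise. (The zero class carries no mass.) Let $\nu$ be $U$ times the restriction of $\varpi$ to the primes that avoid these classes $b_p$. For $q\ne p$ we have
$$\frac{p-1}{p-2}1_{q\not\equiv b_p\bmod p}=1-\frac1{p-2}\sum_{\substack{\chi\bmod p\\\chi\ne\chi_0}}\overline\chi(b_p)\chi(q),$$
and the absolute values of the coefficients on the right sum to $2$. Multiply these expansions together and apply Lemma \ref{explicit}. With
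$$\Delta(r)\coloneqq2^\omega\,\frac{1.4\log(Wr)+4}{\sqrt t},$$
we obtain $\nu(\Z)\ge1-\Delta(1)$.

For $p>u$, let $\beta_p$ be the largest $\nu$-measure of a class modulo $p$. We have three bounds:
\begin{align}
\beta_p&\le\frac1{p-1}+\Delta(p)&&(p\le\sqrt t),\label{b1}\\
\beta_p&\le U\Big(\frac1{p-1}+\frac{0.7\lambda+4}{\sqrt t}\Big)&&(p\le\sqrt t),\label{b2}\\
\beta_p&\le1.5U\lambda\Big(\frac1{2p}+\frac1t\Big).\label{b3}
\end{align}
The first follows by also expanding the class modulo $p$ in characters. The second follows in the same way from $\nu\le U\varpi$. The third follows by counting the odd integers up to $t$ in the class.

Let $\nu'$ be what remains of $\nu$ after deleting the classes $t-\ba_p$ for $u<p\le v$. By \eqref{b1},
\begin{equation}\label{mass}
\nu'(\Z)\ge1-\sum_{u<p\le v}\frac1{p-1}-(1+\pi(v)-\pi(u))\Delta(v).
\end{equation}
We apply Lemma \ref{sift} to $\nu'$ and the primes in $(v,t]$, with $n_p=(p-1)/2$, $\kappa=5/4$ and $\gamma=2$. By \cite[Theorem 5]{rs},
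\begin{equation}\label{rs}
\sum_{a<p\le b}\frac1p\le\log\frac{\log b}{\log a}+\frac1{2\log^2a}+\frac1{2\log^2b}\qquad(1<a\le b,\ b\ge286).
\end{equation}
Also $\log\frac{p-1}{p-5}\le\frac4p+\frac{20}{p(p-5)}$, and the last term sums over $p>v$ to at most $10/(v-5)<0.026$. Therefore
$$s_p=s_0\prod_{v<q\le p}\frac{q-1}{q-5}\le e^{4/36+0.026}s_0\Big(\frac{\log p}{\log v}\Big)^4\le1.15s_0\Big(\frac{\log p}{\log v}\Big)^4.$$
The lemma thus applies whenever
\begin{equation}\label{cond}
s_0\Big(\frac{\log p}{\log v}\Big)^4\beta_p\le1.08\qquad(v<p\le t).
\end{equation}
Call $t$ \emph{bad} if the surviving measure is at most $1/(s_0\lambda^4)$. Since $s_p\le s_0\lambda^4$ for $p\le t$, Markov's inequality shows, given \eqref{cond}, that
\begin{equation}\label{bad}
\P(t\text{ is bad})\le\exp(1-s_0\nu'(\Z)).
\end{equation}

\emph{Case 1: $10^{12}<t\le e^{46}$.} Take $u=13$, $v=e^6$ and $s_0=240$. Then $W=15015$, $\omega=5$ and $U=128/33<3.88$. Moreover $\Delta(e^6)\le0.00083$ and $\Delta(e^8)\le0.001$. The interval $(u,v]$ contains the $73$ primes from $17$ to $401$, and the sum of $1/(p-1)$ over them is $0.7340\ldots$. So \eqref{mass} gives
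$$\nu'(\Z)\ge1-0.735-74\cdot0.00083>1/5.$$

To check \eqref{cond}, write $\sigma=\log p$. For each $j\ge0$ the function $\sigma^4e^{-j\sigma}$ is convex on $\sigma\ge6$. Hence the right sides of \eqref{b1} (with $0.001$ in place of $\Delta(p)$), \eqref{b2} and \eqref{b3} become convex in $\sigma$ when multiplied by $(\sigma/6)^4$. It is enough to evaluate these products at the ends of the ranges below. The values do not increase with $t$, and at $t=10^{12}$ they obey the following upper bounds.
$$
\begin{array}{c|c|c|c}
\text{range of }\sigma&\text{bound used}&\text{left end}&\text{right end}\\\hline
{[6,8]}&\eqref{b1}&0.0035&0.0043\\
{[8,\lambda/2]}&\eqref{b2}&0.0045&0.0027\\
{[\lambda/2,\lambda]}&\eqref{b3}&0.0023&0.0001
\end{array}
$$
As $240\cdot0.0045=1.08$, condition \eqref{cond} holds. By \eqref{bad}, $t$ is bad with probability at most $e^{-47}$.

\emph{Case 2: $\lambda>46$.} Take $u=\lambda/2$, $v=9\lambda$ and $s_0=5\lambda$. Then $\omega\le(u+2)/3\le0.4u$, so $U\le2^\omega\le t^{1/7}$. Since $W\le4^u$, we get
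$$\Delta(\sqrt t)\le\Delta_0\coloneqq2\lambda t^{-5/14}.$$
The expressions $v\Delta_0$ and $s_0(\lambda/12)^4\Delta_0$ decrease in $\lambda$, and at $\lambda=46$ they are below $0.003$ and $0.34$ respectively. By \eqref{rs},
$$\sum_{u<p\le v}\frac1{p-1}\le\log\frac{\log(18u)}{\log u}+\frac1{2\log^2u}+\frac1{2\log^2(18u)}+\frac1{2(u-2)}.$$
The right side decreases in $u$ and is below $0.742$ at $u=23$. So $\nu'(\Z)\ge1/4$.

For $v<p\le\sqrt t$, by \eqref{b1}, the left side of \eqref{cond} is at most
$$\frac{s_0}{v-1}+s_0(\lambda/12)^4\Delta_0\le0.56+0.34.$$
For $\sqrt t<p\le t$, \eqref{b3} gives $\beta_p\le2.25U\lambda/p$, so the left side is at most $\frac98s_0(\lambda/12)^4\Delta_0<0.4$. Thus \eqref{cond} holds, and $t$ is bad with probability at most $e\,t^{-5/4}$.

These bounds are uniform in the classes on which we conditioned. The probability that some odd $t>10^{12}$ is bad is therefore at most
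$$e^{46}e^{-47}+e\sum_{t>e^{46}}t^{-5/4}<1.$$
Let $\cA$ be a value of $\mathbf A$ for which no $t$ is bad. For each odd $t>10^{12}$ the surviving measure is $\gg\lambda^{-5}$, and each prime has mass at most $1.5U\lambda/t\ll\lambda^2/t$. Hence $\gg t/\lambda^7$ primes survive.
\end{proof}

\begin{remark}\label{r-nogrh}
The same random set handles all large $t$ without GRH or \eqref{mcneil}. Let $\nu$ be counting measure on the set in \eqref{linear}, with $b_p=t-\ba_p$. Apply Lemma \ref{sift} to the primes in $(t^{1/10},t]$, with $\beta_p=2t^{9/10}$, $s_0=t^{-19/20}$, $\kappa=1$ and $\gamma=2$. Here $s_p\ll s_0$, so $\gg t/\log^2t$ primes survive outside an event of probability $\exp(-t^{1/21})$. Thus there are an absolute constant $t_0$ and an admissible set $\cA\ni0$ for which the conclusion of Theorem \ref{t-local} holds for all odd $t\ge t_0$. With this set, the argument of the next section shows that Conjecture \ref{hlc} alone gives the lower bound \eqref{lower} for the number of $p\le x$ such that every positive even $N\le p-t_0$ is a difference of primes not exceeding $p$.
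\end{remark}

\section{Proof of main theorem}\label{s-main}

We assume Conjecture \ref{hlc} and GRH, and return to the notation of Section \ref{s-model}. Unless we say otherwise, windows are those of Lemma \ref{transfer}(a) with $c=1/2$. Fix $0<\eps\le1/10$, and put
$$\alpha\coloneqq\frac{1+3\eps}{C_2}<2,\qquad Y\coloneqq L\ell^{10},\qquad Y'\coloneqq\exp(\ell^4).$$
We begin with the range $t\le Y$.

\begin{proposition}[Small $t$]\label{small}
There is a family $\cF$ of at least $\exp((\alpha/3-o(1))\ell^3)$ admissible subsets of $[0,Y]$, each of which contains $0$, has at most $(\alpha/2+o(1))\ell^2$ elements, and covers every odd $t\in[3,Y]$.
\end{proposition}

\begin{proof}
Let $\cA$ be as in Theorem \ref{t-local}, and let $a_p$ be a class that it misses modulo $p$, with $a_2=1$. Put $T\coloneqq\exp(\ell^{1/10})$. If $i\ge2$ and $t\in(2^{i-1},2^i]$ is odd, then a uniformly random integer $h\in[0,2^i]$ has $h\in\cA$ and $t-h\in\cP$ with probability $\gg i^{-7}$. By independent sampling and the union bound, some $O(i^8)$ elements of $\cA\cap[0,2^i]$ cover all such $t$. Combining these sets, we obtain $H_*\subset\cA\cap[0,2T]$, containing $0$ and of size $O(\log^9T)=o(\ell)$, that covers the odd $t\in[3,T]$.

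Let $\Omega$ be the set of integers that avoid $a_p\bmod p$ for all $p\le\ell^2$. It contains $H_*$, and each of its subsets of size at most $\ell^2$ is admissible. For integers $j$ with $\eps\log T\le j\le\log Y-1$, let $B_j\coloneqq\Omega\cap(e^j,2e^j]$. Since $j/\log\ell\to\infty$, the fundamental lemma gives
$$|B_j|=(1+o(1))e^j\prod_{p\le\ell^2}\Big(1-\frac1p\Big).$$

Let $t\in(T,Y]$ be odd, and suppose that $\eps\log t\le j\le\log t-2$. Apart from $O(t^{\eps/2})$ integers, the interval $[t-2e^j,t-e^j)\subset[t/2,t]$ is a disjoint union of windows $(x',x'+\lfloor(x')^{\eps/2}\rfloor]$. Apply Lemma \ref{transfer}(b) to each, with $S=\{0\}$. We find that for squarefree $d\le t^{1/11}$, each reduced class modulo $d$ contains
$$\frac X{\varphi(d)}+O(e^jt^{-\eta'})$$
primes of this interval. Here $\eta'>0$ is fixed, and $X=(1+o(1))e^j/\log t$ does not depend on $d$. We sift out the classes $t-a_p$ for $2<p\le\ell^2$ by the fundamental lemma, at a level that is a small power of $t$. A zero class removes nothing, so
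$$\#\{h\in B_j:t-h\in\cP\}\ge(1-o(1))\frac{e^j}{\log t}\prod_{2<p\le\ell^2}\frac{p-2}{p-1}\ge\frac{2C_2-o(1)}{\log t}|B_j|.$$

Now draw $k_j\coloneqq\lceil\alpha j\rceil$ elements uniformly from each $B_j$, all independently. The probability that none of them covers $t$ is at most
$$\exp\Big(-\frac{2C_2-o(1)}{\log t}\cdot\frac{\alpha(1-\eps^2)}2\log^2t\Big)\le t^{-1-\eps}.$$
The sum of this over $t>T$ is $o(1)$. So at least half of the $\prod_j|B_j|^{k_j}$ possible sequences of draws cover every odd $t\in(T,Y]$.

Adjoining $H_*$ to such a sequence gives a subset of $\Omega$ with at most
$$k\coloneqq|H_*|+\sum_jk_j=(\alpha/2+o(1))\ell^2\le\ell^2$$
elements, which is therefore admissible. Each set arises from at most $k^k=e^{o(\ell^3)}$ sequences, and $\sum_jk_j\log|B_j|=(\alpha/3+o(1))\ell^3$.
\end{proof}

For $H\in\cF$, Lemma \ref{crude} gives
\begin{equation}\label{pih}
P_H\coloneqq\P(H\subset\bS)\ge\exp(-(\alpha/2+o(1))\ell^3).
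\end{equation}

\begin{proposition}[Intermediate $t$]\label{medium}
Let $H\in\cF$. With probability at least $P_H/2$, the set $H_{\n}$ contains $H$, has at most $\ell^{12}$ elements in $[0,Y]$, and covers every odd $t\in(Y,Y']$.
\end{proposition}

\begin{proof}
The sets $H_{\n}$ and $\bR$ agree on $[0,Y']$. By Lemma \ref{transfer} and \eqref{pih}, we have $\P(H\subset\bR)=(1+o(1))P_H$.

Write $\P',\E'$ for probability and expectation conditioned on $H\subset\bS$. Under $\P'$ the classes $\ba\bmod p$ remain independent, and each is uniform on the $n_p\ge p-\ell^2$ classes missed by $H$. In particular $\ba$ is odd. The variables $\boldsymbol\xi_h$ with $h\notin H$ are unaffected. If $Y\le t\le Y'$ and $S\subset[0,t]\setminus H$, then the elements of $S\cup H$ are distinct modulo every $p>t$, and so
\begin{equation}\label{condup}
\P'(S\subset\bS)\le\prod_{t<p\le z}\Big(1-\frac{|S|}p\Big)\le\Big(\frac{C\log t}L\Big)^{|S|}.
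\end{equation}
With $t=Y$ and $|S|=1$, this and Lemma \ref{transfer} give
$$\E1_{H\subset\bR}|\bR\cap[0,Y]|\ll\ell^{11}P_H.$$
By Markov's inequality, requiring at most $\ell^{12}$ elements costs only $o(P_H)$.

Fix an odd $t\in(Y,Y']$ that $H$ does not cover. The set $G\coloneqq\{t-q:t/2<q\le t\}$ consists of even numbers and is disjoint from $H$. It suffices to prove
\begin{equation}\label{medgoal}
\P(H\subset\bR,\ G\cap\bR=\varnothing)\ll t^{-2}P_H,
\end{equation}
since this sums over $t$ to $o(P_H)$. Put
$$s\coloneqq\frac{L\log^3t}t\le2\ell^{-7},\qquad r\coloneqq2\lceil\log^4t\rceil\le3\ell^{16},\qquad \bX\coloneqq|G\cap\bS|.$$
As $r$ is even, Lemma \ref{bonf} bounds the left side of \eqref{medgoal} by
$$\E1_{H\subset\bR}\sum_{j=0}^r(-s)^j\binom{|G\cap\bR|}j=\sum_{\substack{S\subset G\\|S|\le r}}(-s)^{|S|}\P(H\cup S\subset\bR).$$
We apply Lemma \ref{transfer} to each term, and then use Lemma \ref{bonf} again in the model. This gives the upper bound
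\begin{equation}\label{three}
P_H\Big(\E'(1-s)^{\bX}+s^{r+1}\E'\binom{\bX}{r+1}\Big)+O(t^rx^{-\eta}).
\end{equation}
The last term is $O(x^{-\eta/2})$, which is acceptable by \eqref{pih}. By \eqref{condup} and the bound $|G|\ll t/\log t$,
$$s^{r+1}\E'\binom{\bX}{r+1}\le\frac{(C\log^3t)^{r+1}}{(r+1)!}\le e^{-r}\le t^{-2}.$$

For the remaining term, let $\m$ be the number of $h\in G$ with $(\ba-h,\Pi)=1$. Averaging over the $\boldsymbol\xi_h$ gives $\E'(1-s)^{\bX}\le\E'e^{-s\m/6}$. Condition on $\ba\bmod p$ for $p\le t^{1/10}$, and let $\nu$ be counting measure on the elements of $G$ that avoid these classes. By \eqref{linear}, $\nu(\Z)\gg t/\log^2t$ whatever the classes are.

We apply Lemma \ref{sift} to the primes in $(t^{1/10},z]$, with $\beta_p=t/p+1$, $\kappa=1/\ell$, $\gamma=1+1/\ell$, and final parameter $s/6$. The sum of $|\gamma/n_p-1/p|$ over these primes is $O(1)$, so
$$s_p=\frac s6\prod_{p<q\le z}\Big(1-\frac\gamma{n_q}\Big)\asymp\frac{s\log p}L,\qquad s_0\asymp\frac{s\log t}L=\frac{\log^4t}t.$$
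The hypothesis of the lemma holds because
$$s_p\beta_p\ll\frac{\log^3t\log p}p+s\ll t^{-1/20}+\ell^{-7}=o(1/\ell).$$
Since $s_0\nu(\Z)\gg\log^2t$, we conclude that $\E'e^{-s\m/6}\le t^{-2}$. Inserting this in \eqref{three} proves \eqref{medgoal}.
\end{proof}

The degree $r$ in this argument grows with $t$, and becomes too large when $t$ is a power of $x$. In that range we use a fixed moment instead. For even $N\ge2$, let $q(N)$ be the least prime $q$ such that $N+q$ is prime. Since $\mathfrak S(\{0,N\})\ge2C_2$, Conjecture \ref{hlc}(ii) shows that for every fixed $\sigma>0$ and all large $x$,
\begin{equation}\label{qn}
q(N)\le x^\sigma\qquad(2\le N\le2x,\ N\text{ even}).
\end{equation}

\begin{proposition}[Large $t$]\label{large}
There is a fixed $\sigma>0$ such that, for $Y'\le T\le x^\sigma$,
$$\#\{x/2<N\le2x:\ N\text{ even},\ q(N)>T\}\ll x/T^2.$$
\end{proposition}

\begin{proof}
Since $\sum_{N\le2x}\tau(N)^{48}\ll xL^{O(1)}$, only $O(x/T^2)$ of the $N$ have $\tau(N)>T^{1/16}$. Covering $(x/2,2x]$ by windows, we see that it suffices to prove
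\begin{equation}\label{largegoal}
\P(\n\text{ even},\ \tau(\n)\le T^{1/16},\ q(\n)>T)\ll T^{-2}
\end{equation}
whenever $\exp(\ell^3)\le T\le x^{2\sigma}$.

Let $Q$ be the set of primes in $(T/2,T]$, and let $R\coloneqq T^{1/4}$. We use the truncated Ramanujan expansion (compare \cite{hb})
$$\Lambda_R(n)\coloneqq\sum_{d\le R}\frac{\mu(d)}{\varphi(d)}c_d(n)=\sum_{\substack{m\le R\\m\mid n}}\lambda_m,\qquad
\lambda_m\coloneqq m\mu(m)\sum_{\substack{d\le R\\m\mid d}}\frac{\mu^2(d)}{\varphi(d)}.$$
Here $\lambda_m\ll\log^2R$. By the Bombieri--Vinogradov theorem, uniformly in $N$,
$$\frac1{|Q|}\sum_{q\in Q}\Lambda_R(N+q)=\sum_{\substack{m\le R\\(m,N)=1}}\frac{\lambda_m}{\varphi(m)}+o(1)=\sum_{d\le R}\frac{\mu^2(d)c_d(N)}{\varphi(d)^2}+o(1).$$
The last sum, extended to all $d$, is $\mathfrak S(\{0,N\})$. As $|c_d(N)|\le(d,N)$, its tail is
$$\ll\sum_{m\mid N}m\sum_{\substack{d>R\\m\mid d}}d^{-3/2}\ll\tau(N)R^{-1/2}.$$
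Since $2C_2>1.3$, the random variable
$$\bD\coloneqq\frac1{|Q|}\sum_{q\in Q}\big(\log(x+q)1_{-q\in\bR}-\Lambda_R(\n+q)\big)$$
is at most $-1$ on the event in \eqref{largegoal}. It is therefore enough to show that $\E\bD^{20}\ll T^{-2}$.

Expand $\bD^{20}$ as a linear combination of the indicators of the events in \eqref{trans}. These have $|S|\le20$ and squarefree $d\le T^5$, and the absolute values of the coefficients sum to $O((L+R\log^2R)^{20})=O(T^6)$. If $2\sigma\le\min(1/50,\eta/8)$, we may thus replace $\n,\bR$ by $\ba,\bS$ at a cost of $O(T^{-2})$. By \eqref{raman}, $\bD$ then becomes $\bD_1+\bD_2$, where
$$\bD_1\coloneqq\frac1{V|Q|}\sum_{q\in Q}1_{(\ba+q,\Pi)=1}\Big(\frac{\boldsymbol\xi_{-q}}{\theta_{-q}}-1\Big),\qquad \bD_2\coloneqq\sum_{\substack{d\mid\Pi\\d>R}}f_d(\ba),$$
and
$$f_d(a)\coloneqq\frac{\mu(d)}{\varphi(d)|Q|}\sum_{q\in Q}c_d(a+q).$$
Given $\ba$, the variable $\bD_1$ is a sum of $|Q|$ independent terms of mean zero and size $O(L/|Q|)$. Hence $\E\bD_1^{20}\ll L^{20}|Q|^{-10}\ll T^{-2}$.

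For $d>R$, a class modulo $d$ contains a proportion at most $(T/d+1)/|Q|\ll L/R$ of $Q$. Two applications of Parseval's identity give
\begin{equation}\label{fd}
\sum_{a\bmod d}|f_d(a)|^2\le\frac{d^2}{\varphi(d)^2}\sum_{b\bmod d}\Big(\frac{\#\{q\in Q:q\equiv b\}}{|Q|}\Big)^2\ll\frac{d^2}{\varphi(d)^2}\cdot\frac LR.
\end{equation}
Consider divisors $d_1,\dots,d_{20}>R$ of $\Pi$, with least common multiple $d$. The mean of $\prod_if_{d_i}(\ba)$ vanishes if some prime divides exactly one $d_i$. Otherwise we use the inequality of Montgomery and Vaughan \cite[Lemma 1]{mv}, in the form
$$\Big|\E\prod_if_{d_i}(\ba)\Big|\le\frac1d\prod_i\Big(\sum_{a\bmod d_i}|f_{d_i}(a)|^2\Big)^{1/2}.$$
(To see this, sum over $a\bmod p$ for one prime $p\mid d$ at a time. The sum of a product of two or more functions is at most the product of their Euclidean norms.) With \eqref{fd} we obtain
$$\E\bD_2^{20}\ll\Big(\frac LR\Big)^{10}\prod_{p\le z}\Big(1+\frac{3^{20}}p\Big)\ll L^{O(1)}T^{-5/2}\ll T^{-2}.\qedhere$$
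\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Sum the conclusion of Proposition \ref{medium} over $H\in\cF$. A given $n$ is counted at most $(\ell^{12}+1)^{\ell^2}=e^{o(\ell^3)}$ times, because $H$ must be a subset of $H_n\cap[0,Y]$ of size at most $\ell^2$. By Proposition \ref{small} and \eqref{pih}, the probability that $\n$ is prime and $H_{\n}$ covers every odd $t\in[3,Y']$ is therefore at least
$$\exp\big((\alpha/3-\alpha/2-o(1))\ell^3\big).$$
Apply this in disjoint windows that fill at least half of $(x,2x]$, noting that $Y'$ increases with $x$. We obtain at least $x\exp(-(\alpha/6+o(1))\ell^3)$ primes $n\in(x,2x]$ for which $H_n$ covers every odd $t\in[3,Y']$.

If such an $n$ is not a cluster prime, then $q(n-t)>t$ for some odd $t\in(Y',n-2]$. By \eqref{qn} we must have $t\le x^\sigma$, so $n-t>x/2$. By Proposition \ref{large}, the number of these $n$ is
$$\ll\sum_{t>Y'}\frac x{t^2}\ll x\exp(-\ell^4),$$
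which is negligible. Hence $\pi_C(2x)\ge x\exp(-(\alpha/6+o(1))\ell^3)$ for all large integers $x$. Letting $\eps\to0$ gives \eqref{lower}.
\end{proof}

\section{Additive complements and the upper bound}\label{s-upper}

We now prove Theorem \ref{t-upper}, assuming only Conjecture \ref{hlc}(i). Part (a) adapts to arbitrary sets the deduction of large prime gaps from the tuples conjecture in \cite{bft}.

Let $A\subset[0,N]$ have at most $\log^{1+c}N$ elements. Only $o(N)$ integers lie within $N/\log^2N$ of $A$, so we may choose an integer $x\in[N/2,3N/4]$ that does not. Take the window of Lemma \ref{transfer}(a) for the exponent $c'\coloneqq(1+c)/2$. Then $G\coloneqq A\cap[0,x]$ lies in $J$, and the other elements of $A$ exceed $\n$. It suffices to show that, with positive probability, $\n$ is odd and $G\cap\bR$ is empty.

Let $r$ be the largest odd integer not exceeding $L^{c'}$, and put $\bX\coloneqq|G\cap\bS|$. Apply Lemma \ref{bonf} with $s=1$, then Lemma \ref{transfer} with $d=2$, and then Lemma \ref{bonf} again. The probability in question is at least
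\begin{equation}\label{comp}
\P(\ba\text{ odd},\ \bX=0)-\E\binom{\bX}{r+1}-O\big((|G|+1)^rx^{-\eta}\big).
\end{equation}
The last term is $O(x^{-\eta/2})$. By Lemma \ref{crude}, the middle term is at most
$$\frac{(C\ell L^c)^{r+1}}{(r+1)!}\le e^{-r}.$$
Let $\m$ count the $h\in G$ with $(\ba-h,\Pi)=1$. Given $\ba$, the probability that $\bX=0$ is at least $(4/5)^{\m}$. The mean of $\m$ given that $\ba$ is odd is at most $2V|G|\ll L^c$. By Jensen's inequality, the first term of \eqref{comp} is at least $\exp(-O(L^c))$. As $c<c'$, the expression \eqref{comp} is positive. This proves (a).

For (b), fix $0<c<1$, let $x$ be large, and put $N\coloneqq\lfloor L^{1/2}\rfloor$ and $k\coloneqq\lfloor\log^{1+c}N\rfloor\asymp\ell^{1+c}$. If $\n$ is a cluster prime, then $\bR\cap[0,N]$ covers every odd $t\in[N/2,N]$, so it has at least $k$ elements by (a). By Lemmas \ref{transfer}(a) and \ref{crude}, this has probability at most
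$$(N+1)^k\Big(\Big(\frac{C\ell}L\Big)^k+O(x^{-\eta})\Big)\le L^{-k/3}.$$
Summing over windows that cover $(\sqrt x,x]$, we get $\pi_C(x)\ll x\exp(-c_1\ell^{2+c})$ for some $c_1>0$. Letting $c\to1$ proves (b). \qed

\section{Further questions}

We expect equality in \eqref{lower}, for the following heuristic reason. An admissible set with $k$ elements should fail to cover a worst-case $t\approx e^u$ with probability about $\exp(-2C_2k/u)$. It should therefore need about $u^2/(2C_2)$ elements below $e^u$. For $u<\log\log x$, placing a prime at distance about $e^u$ below $n$ costs a factor of about $e^u/\log x$. Multiplying these costs gives the right side of \eqref{lower}.

We have not proved a matching upper bound, even up to the constant. That appears to require a finite form of the statement that additive complements to the primes need $\gg\log^2N$ elements. Theorem \ref{t-upper} determines the exponent, but it leaves open Erd\H{o}s's question of whether $o(\log^2N)$ elements can suffice.

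It would also be desirable to remove GRH from Theorem \ref{t-local}, and hence from Theorem \ref{t-main}. In view of Remark \ref{r-nogrh}, the difficulty lies in a bounded range of $t$ above $10^{12}$, where one needs an unconditional substitute for Lemma \ref{explicit} with good numerical constants.

\end{document}
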